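\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\A{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\al{\alpha}
\def\la{\lambda}
\def\ka{\kappa}
\def\te{\theta}
\def\Om{\Omega}
\def\pa{\partial}
\def\ov{\overline}
\def\wh{\widehat}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}

\title{\bf Determination of the weight of a distributed order time-fractional diffusion equation in an unknown medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that one scalar measurement, taken over an arbitrarily short time interval, determines the weight of a distributed order time-fractional diffusion equation up to a multiplicative constant. The weight may be any finite measure, and the domain, the coefficients, the initial state, the stationary source and the sensor may all be unknown. Uniqueness can fail only if the sensor sees finitely many modes, and we describe the weights involved in that case. As a consequence, a single boundary measurement determines the weight together with a measurable conductivity in dimension one, or together with a Riemannian manifold and a potential in higher dimensions.
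\end{abstract}

\section{Introduction}

Diffusion in a medium with traps is often described by replacing the time derivative with a Caputo derivative $\pa_t^\al$ of order $\al\in(0,1)$. When the trapping has no single scaling exponent, as in ultraslow diffusion, one superposes derivatives of different orders, see e.g. \cite{Ko}. This leads to the distributed order (DO) initial-boundary value problem (IBVP)
\begin{equation}\label{ibvp}
\left\{
\begin{alignedat}{2}
&\D_t^{(\mu)}u+\A u=F &\quad&\mbox{in }\Om\times(0,+\infty),\\
&u(\cdot,0)=u_0 &&\mbox{in }\Om,\\
&u=0 &&\mbox{on }\pa\Om\times(0,+\infty),
\end{alignedat}
\right.
\end{equation}
where $\A$ is a second order elliptic operator in a bounded domain $\Om\subset\R^d$ and
$$
\D_t^{(\mu)}:=\int_{(0,1]}\pa_t^\al\,\d\mu(\al).
$$
Li, Kian and Soccorsi \cite{LKS} proved that \eqref{ibvp} is well posed for a class of bounded weight functions, and that its solution is analytic in time and depends Lipschitz continuously on $\mu$ and on the coefficients. They motivated the last property by the inverse problem of finding $\mu$ and $\A$ together from observations of $u$. The difficulty in this problem is that a heterogeneous medium has a wide spectrum of relaxation times of its own. It is therefore not clear that its effect on a measurement can be told apart from the effect of the weight.

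When the medium is \emph{known}, the weight was recovered from a one-point observation in \cite{LFL,LLY,RZ}; see also the survey \cite{LLiuY}. When the medium is \emph{unknown}, the available results recover finitely many numbers. Jin and Kian determined a single order in \cite{JK1}, and the orders and coefficients of a multi-term derivative in \cite{JK2}; see \cite{AS,AY,LY} for related results. The closest work to the present one is \cite{JK3}. There, a one-point boundary observation is shown to determine the bounds of the support of a distributed weight in an unknown medium, and the weight itself in a known medium. As far as we know, the determination of the whole weight in an unknown medium has remained open.

In this paper we solve this problem. The earlier results in unknown media rely on asymptotic expansions of the data. We use instead that, in the logarithm of the Laplace variable, the data are the composition of a meromorphic function describing the medium with an entire function describing the weight. We show that this factorization is unique.

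\subsection{Settings}

We denote by $\cW$ the set of non-zero, non-negative, finite Borel measures on $(0,1]$. It contains the weight functions of \cite{LKS}, all multi-term derivatives, and the Dirac mass $\delta_1$, which gives the heat equation. For $\mu\in\cW$ we put
$$
\phi(s):=\int s^\al\,\d\mu(\al),\quad s\in\C\setminus(-\infty,0],\qquad \ov\al(\mu):=\max\operatorname{supp}\mu .
$$
For $\te\in(0,\pi)$ and $R>0$ we write $\Sigma(\te,R):=\{\la\in\C;\ |\arg\la|\le\te,\ |\la|\ge R\}$.

\begin{defi}\label{def-medium}
A \emph{medium} is a closed, densely defined operator $A$ with compact resolvent in a complex Banach space $X$, such that for each $\te\in(0,\pi)$ there are $C,R>0$ with
\begin{equation}\label{res}
\|(A+\la)^{-1}\|_{\mathcal B(X)}\le C|\la|^{-1},\quad\la\in\Sigma(\te,R).
\end{equation}
A \emph{sensor} is a continuous linear form $\ell$ on $D(A)$, endowed with the graph norm.
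\end{defi}

The following are media.
\begin{enumerate}[(M1)]
\item Any lower bounded selfadjoint operator with compact resolvent, in particular the operator of \cite{LKS}.
\item The Dirichlet realization in $L^2(\Om)$ of $\A=-\operatorname{div}(a\nabla\,\cdot)+b\cdot\nabla+q$. Here $\Om$ is any bounded open set, $a$ is real, symmetric and uniformly elliptic, and $a,b,q$ are bounded and measurable. The numerical range lies inside a parabola, which gives \eqref{res}.
\item For smooth $\Om,a,b,q$, the realization of the same $\A$ in $L^p(\Om)$, $d<p<\infty$, with Dirichlet, Neumann or Robin condition, see \cite{Ag}. Since $D(A)\subset W^{2,p}(\Om)$, the value $v(x_0)$ at $x_0\in\ov\Om$ and the flux $\pa_\nu v(x_0)$ at $x_0\in\pa\Om$ are sensors.
\end{enumerate}

\subsection{Weak solution and signal}

As in \cite{LKS}, solutions are defined through their Laplace transform. The \emph{weak solution} associated with $\mu$, $A$, $u_0$ and $F$ is the $X$-valued distribution $u$, supported in $[0,+\infty)$, such that
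\begin{equation}\label{weak}
(A+\phi(s))\wh u(s)=s^{-1}\phi(s)u_0+\wh F(s)\quad\mbox{for large }\Re s.
\end{equation}

An \emph{experiment} is a quintuple $\cE=(\mu,A,u_0,f,\ell)$, where $\mu\in\cW$, $A$ is a medium, $u_0,f\in X$, and $\ell$ is a sensor. By Lemma \ref{lem-signal} below, the weak solution with stationary source $F(t)=f$ is an analytic map from $(0,+\infty)$ to $D(A)$. We call $h(t):=\ell(u(t))$ the \emph{signal} of $\cE$, and
\begin{equation}\label{transfer}
m(\la):=\ell\big((A+\la)^{-1}(\la u_0+f)\big)
\end{equation}
its \emph{transfer function}. It is meromorphic in $\C$ and does not depend on $\mu$.

We say that $\cE$ is \emph{degenerate} if $m$ is a rational function. This means that only finitely many modes are observed. Indeed, if $A$ is selfadjoint with distinct eigenvalues $\la_n$ and eigenprojections $\Pi_n$, expanding \eqref{transfer} shows that $\cE$ is degenerate if and only if $\ell(\Pi_n(f-\la_nu_0))=0$ for all but finitely many $n$.

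\subsection{Main results}

We compare two experiments $\cE_j=(\mu_j,A_j,u_{0,j},f_j,\ell_j)$, $j=1,2$, with signals $h_j$ and transfer functions $m_j$. They need have nothing in common, not even the space dimension. Replacing $(\mu,A,f)$ by $(c\mu,cA,cf)$ does not change the solution, so the weight can at best be found up to a constant factor.

\begin{thm}\label{thm-main}
Assume that $h_1$ and $h_2$ coincide on a set having an accumulation point in $(0,+\infty)$, and that one of the following conditions holds:
\begin{enumerate}[(i)]
\item $\cE_1$ is non-degenerate;
\item $h_1$ is not constant and $\ov\al(\mu_1)=\ov\al(\mu_2)$.
\end{enumerate}
Then there exists $c>0$ such that
$$
\mu_2=c\mu_1\quad\mbox{and}\quad m_2(c\la)=m_1(\la),\ \la\in\C.
$$
\end{thm}

In case (i) nothing is required of $\cE_2$. Condition (i) is automatic if a non-zero signal is recorded at a distance from the initial state and the source, see Lemma \ref{lem-far}. The second conclusion says that, up to the time scale, the two media would produce the same signal for the heat equation. Thus the inverse problem with an unknown weight reduces to the one without memory.

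The next result describes the remaining case.

\begin{thm}\label{thm-exc}
Assume that $h_1$ and $h_2$ coincide on a set having an accumulation point in $(0,+\infty)$ and are not constant. If $\mu_1$ and $\mu_2$ are not proportional, then both experiments are degenerate. Moreover, there exist an entire function $G$ and polynomials $P_1,P_2$ such that
$$
\int\e^{\al z}\,\d\mu_j(\al)=P_j(G(z)),\ j=1,2,\qquad
\frac{\ov\al(\mu_2)}{\ov\al(\mu_1)}=\frac{\deg P_2}{\deg P_1}\neq1 .
$$
\end{thm}

This case does occur, even for bounded weight functions and a known medium, see Section \ref{sec-ex1}.

We turn to the simultaneous determination of the weight and the medium. Solutions with boundary data are defined in Section \ref{sec-medium} by lifting. In dimension one, a single function of time determines two unknown functions.

\begin{thm}\label{thm-1d}
For $j=1,2$, let $\mu_j\in\cW$, let $a_j\in L^\infty(0,1)$ be bounded below by a positive constant, and let $u_j$ solve
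$$
\D_t^{(\mu_j)}u_j-\pa_x(a_j\pa_xu_j)=0,\qquad u_j(\cdot,0)=0,\quad u_j(0,t)=1,\quad u_j(1,t)=0 .
$$
If $(a_1\pa_xu_1)(0,t)=(a_2\pa_xu_2)(0,t)$ for $t$ in some non-empty open subinterval of $(0,+\infty)$, then $\mu_1=\mu_2$ and $a_1=a_2$ a.e.
\end{thm}

In higher dimensions, let $(M_j,g_j)$, $j=1,2$, be smooth compact connected Riemannian manifolds whose boundaries have a non-empty open part $\cO$ in common. Fix $T>0$, times $0=t_1<t_2<\cdots$ tending to $T$, and non-zero functions $\eta_k\in C_c^\infty(\cO)$ spanning a dense subspace of $C_c^\infty(\cO)$.

\begin{thm}\label{thm-manifold}
For $j=1,2$, let $\mu_j\in\cW$, let $q_j\in C^\infty(M_j,\R)$, and let $u_j$ solve
$$
\D_t^{(\mu_j)}u_j-\Delta_{g_j}u_j+q_ju_j=0,\qquad u_j(\cdot,0)=0,\qquad u_j(\cdot,t)|_{\pa M_j}=\sum_{t_k<t}\eta_k ,
$$
for $t\in(0,T)$. If $\pa_{\nu_1}u_1=\pa_{\nu_2}u_2$ on $\cO$ for all $t\in(0,T)\setminus\{t_k;\ k\ge1\}$, then $\mu_1=\mu_2$, and there is an isometry $\Psi:(M_1,g_1)\to(M_2,g_2)$ such that $\Psi|_{\cO}=\mathrm{id}$ and $q_1=q_2\circ\Psi$.
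\end{thm}

\subsection{Generalization of the results}

In Theorems \ref{thm-main} and \ref{thm-1d} the input is constant in time. Suppose that the initial state is zero and that the source, or the boundary value, is multiplied by a known profile $\sigma\in L^1(0,T)$, $\sigma\ne0$. The measurement is then $\sigma'*\tilde h$, where $\tilde h$ is the distribution with Laplace transform $m(\phi(s))/s$. By \eqref{laplace} below, $\tilde h=h$ on $(0,+\infty)$. If two such measurements agree as distributions on $(-\infty,T)$, Titchmarsh's convolution theorem gives $h_1=h_2$ on some interval $(0,\varepsilon)$. Hence both theorems still apply.

With a second sensor, the profile may be unknown too, and the observation may start after the source has been switched off.

\begin{thm}\label{thm-source}
For $j=1,2$, let $\mu_j\in\cW$ be absolutely continuous, let $A_j$ be an invertible medium in $X_j$ with two sensors $\ell_j,\ell_j^\sharp$, let $f_j\in X_j$, and let $\sigma_j\in L^1(0,+\infty)$ be supported in $[0,T_0]$. Let $u_j$ be the weak solution with zero initial state and source $\sigma_j(t)f_j$. Assume that $(\mu_1,A_1,0,f_1,\ell_1)$ is non-degenerate, and that $\ell_1(u_1)$ and $\ell_1^\sharp(u_1)$ are linearly independent on an open interval $I\subset(T_0,+\infty)$. If
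$$
\ell_1(u_1(t))=\ell_2(u_2(t)),\qquad\ell_1^\sharp(u_1(t))=\ell_2^\sharp(u_2(t)),\qquad t\in I,
$$
then $\mu_2=c\mu_1$ and $\sigma_2=c'\sigma_1$ for some constants $c>0$ and $c'\neq0$.
\end{thm}

\subsection{Brief comments and outline}

All the results come from the functional equation $m_1(\phi_1(s))=m_2(\phi_2(s))$, whose four ingredients are unknown. If both $m_j$ behaved like $\gamma_j\la^{-1}+O(\la^{-2})$ with $\gamma_j\ne0$, we could take reciprocals and go straight to Step 4 of the proof of Proposition \ref{pr-rigid}. But the expansion of $m_j$ contains fractional powers for a boundary input, vanishes to all orders for a distant sensor, and need not exist for rough data. We use no such expansion. Theorem \ref{thm-main} depends on the DO structure and on the discreteness of the spectrum: it is false for general completely monotone memory kernels, and for unbounded media. We do not address stability.

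Several ideas are borrowed. The construction of a common right factor of two entire functions from an analytic curve comes from factorization theory, see \cite{ER}. Symmetries at infinity that are tangent to the identity appear in Lysenko's study \cite{Ly} of the equation $f\circ p=g\circ q$. Encoding many boundary inputs in one, by means of time analyticity, is an idea of \cite{KLLY}. The use of other sheets of the Laplace transform for measurements made after the source has stopped is due to Janno and Kian \cite{JaK}; see also \cite{Ja} for general kernels. For a derivative of a single order, results of the type of Theorems \ref{thm-1d} and \ref{thm-manifold} were obtained in \cite{CJ,CNYY} and \cite{KLLY,KOSY}, respectively.

In Section \ref{sec-signal} we derive the functional equation. We solve it in Section \ref{sec-rigid}, which proves Theorems \ref{thm-main} and \ref{thm-exc}. Section \ref{sec-medium} contains the proofs of Theorems \ref{thm-1d} and \ref{thm-manifold}, and Section \ref{sec-source} that of Theorem \ref{thm-source}. The counterexamples are gathered in the appendix.

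\section{Representation of the signal}\label{sec-signal}

\subsection{An auxiliary result on $\phi$}

For $\mu\in\cW$ we introduce the entire function
$$
\Phi(z):=\int\e^{\al z}\,\d\mu(\al),
$$
so that $\phi(s)=\Phi(\log s)$. We write $\phi_j$, $\Phi_j$ for the functions attached to $\mu_j$.

\begin{lem}\label{lem-phi}
Let $\mu\in\cW$ have total mass $|\mu|$.
\begin{enumerate}[(a)]
\item We have $|\Phi(z)|\le|\mu|\max(1,\e^{\Re z})$. Moreover, $\Phi$ is an increasing bijection from $\R$ onto $(0,+\infty)$, and $x^{-1}\log\Phi(x)\to\ov\al(\mu)$ as $x\to+\infty$.
\item If $|\arg s|\le3\pi/4$, then $|\arg\phi(s)|\le3\pi/4$ and $|\phi(s)|\ge\cos(3\pi/8)\,\phi(|s|)$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound and the monotonicity are clear, and $\Phi(-\infty)=0$ because $\mu$ lives on $(0,1]$. For $x\ge0$, $\varepsilon>0$ and $\ov\al=\ov\al(\mu)$ we have
$$
\mu([\ov\al-\varepsilon,\ov\al])\,\e^{(\ov\al-\varepsilon)x}\le\Phi(x)\le|\mu|\,\e^{\ov\al x},
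$$
which completes (a). For (b), let $s=r\e^{\i\beta}$ with, say, $0\le\beta\le3\pi/4$. All the $s^\al$ lie in the convex cone $\{0\le\arg\le\beta\}$, hence so does $\phi(s)$. Furthermore,
$$
\Re(\e^{-\i\beta/2}\phi(s))=\int r^\al\cos((\al-1/2)\beta)\,\d\mu(\al)\ge\cos(\beta/2)\,\phi(r).\qedhere
$$
\end{proof}

\subsection{A functional equation}

Let $\cT$ be the vector space of meromorphic functions $m$ on $\C$ with the following property: for each $\te\in(0,\pi)$ there are $C,R,N$ such that $|m(\la)|\le C|\la|^N$ in $\Sigma(\te,R)$.

\begin{lem}\label{lem-signal}
\begin{enumerate}[(a)]
\item The transfer function of an experiment belongs to $\cT$. The weak solution exists and is analytic from $(0,+\infty)$ to $D(A)$. If $u_0=0$, then $\|u(t)\|_{D(A)}\le C\e^{\omega t}$ for some $C,\omega$.
\item The signal is constant if and only if the transfer function is constant.
\item The signals of two experiments coincide on a set having an accumulation point in $(0,+\infty)$ if and only if
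\begin{equation}\label{fe}
m_1(\Phi_1(z))=m_2(\Phi_2(z)),\quad z\in\C .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Since the resolvent is compact, $\la\mapsto(A+\la)^{-1}$ is meromorphic with values in $\mathcal B(X,D(A))$. By \eqref{res} it is bounded in that space on $\Sigma(\te,R)$, so $m\in\cT$. As $\la\to+\infty$ we have $(A+\la)^{-1}v\to0$ in $D(A)$, first for $v\in D(A)$ and then, by density, for all $v\in X$. Hence $m(\la)=o(\la)$, and Lemma \ref{lem-phi}(a) yields
\begin{equation}\label{decay}
\lim_{s\to+\infty}s^{-1}m(\phi(s))=0 .
\end{equation}

By Lemma \ref{lem-phi}, for $R$ large the function
$$
\wh u(s):=s^{-1}(A+\phi(s))^{-1}(\phi(s)u_0+f)
$$
is holomorphic in $\Sigma(3\pi/4,R)$. There it is $O(|s|^{-1})$ in $X$ and $O(1)$ in $D(A)$, and it is $O(|s|^{-1})$ in $D(A)$ if $u_0=0$. Cauchy's estimate gives $\|\wh u{}'(s)\|_{D(A)}=O(|s|^{-1})$ in $\Sigma(2\pi/3,2R)$.

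A Banach-valued function which is holomorphic and $O(|s|^{-1})$ in such a sector is the Laplace transform of an exponentially bounded analytic function on $(0,+\infty)$, see \cite[Theorem 2.6.1]{ABHN}. We apply this to $\wh u$ in $X$, to $-\wh u{}'$ in $D(A)$ and, if $u_0=0$, to $\wh u$ in $D(A)$. Since $-\wh u{}'$ is the transform of $tu(t)$, we obtain (a) and
\begin{equation}\label{laplace}
\int_0^{+\infty}\e^{-st}\,t\,h(t)\,\d t=-\frac{\d}{\d s}\,\frac{m(\phi(s))}{s}\quad\mbox{for large }s .
\end{equation}
By \eqref{decay} and \eqref{laplace}, the functions $h$ and $m\circ\phi$ determine each other, and $h\equiv k$ corresponds to $m\circ\phi\equiv k$. Statements (b) and (c) follow by analytic continuation in $t$ and in $z=\log s$.
\end{proof}

\subsection{Distant sensors}

\begin{lem}\label{lem-far}
Let $A$ be the Dirichlet realization in {\rm(M3)}, and let $\ell$ be the value or the flux at a point $x_0$. Assume that $u_0$ and $f$ vanish near $x_0$. Then the experiment is non-degenerate unless its signal is identically zero.
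\end{lem}

\begin{proof}
For large $\la>0$, the function $v_\la:=(A+\la)^{-1}(\la u_0+f)$ is $O(\la)$ in $W^{2,p}(\Om)$. If $\chi$ is a smooth cut-off function supported close to $x_0$, then $(A+\la)(\chi v_\la)=[\A,\chi]v_\la$. By \eqref{res} and interpolation,
$$
\la^{1/2}\|\chi v_\la\|_{W^{1,p}}+\|\chi v_\la\|_{W^{2,p}}\le C\|v_\la\|_{W^{1,p}(\Om\cap\operatorname{supp}\chi)} .
$$
Iterating with nested cut-off functions, we get $m(\la)=O(\la^{-N})$ for every $N$. A rational function with this property is zero.
\end{proof}

\section{Rigidity: proof of Theorems \ref{thm-main} and \ref{thm-exc}}\label{sec-rigid}

\subsection{A common right factor}

We first show that \eqref{fe} forces an algebraic relation between $\Phi_1$ and $\Phi_2$. For an entire function $K$ we put $\|K\|_r:=\max_{|z|\le r}|K(z)|$. We shall use two classical results.

The first is the normalization of an analytic curve, see e.g. \cite[\S6]{Ch}. Let $V\subset\C^2$ be the zero set of a non-zero entire function. Then there are a Riemann surface $\cR$, possibly disconnected, and a \emph{proper} holomorphic map $\varpi:\cR\to\C^2$ with image $V$ and finite fibres, which is biholomorphic over the regular part of $V$. Every non-constant holomorphic map $\C\to V$ lifts to $\cR$. Indeed, the lift is defined off the discrete preimage of the singular set, and it extends across this set because $\varpi$ is proper with finite fibres.

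The second is P\'olya's inequality \cite{Po}, see also \cite[Chapter 2]{Ha}. There is an absolute constant $c_0>0$ such that, for all entire $P$ and $K$ with $K(0)=0$,
\begin{equation}\label{polya}
\|P\|_{c_0\|K\|_r}\le\|P\circ K\|_{2r},\quad r>0 .
\end{equation}

\begin{prop}\label{pr-factor}
Let $\mu_1,\mu_2\in\cW$, and let $m_1,m_2$ be non-constant meromorphic functions on $\C$ satisfying \eqref{fe}. Then there exist an entire function $G$ and non-constant polynomials $P_1,P_2$ such that $\Phi_j=P_j\circ G$ for $j=1,2$.
\end{prop}

\begin{proof}
\noindent1) {\it Step 1: factorization through a Riemann surface.} Write $m_j=k_j/l_j$ with $k_j,l_j$ entire, and let $V$ be the zero set of
$$
(\la_1,\la_2)\mapsto k_1(\la_1)l_2(\la_2)-k_2(\la_2)l_1(\la_1).
$$
This function is not identically zero because $m_1$ is not constant. By \eqref{fe}, $(\Phi_1,\Phi_2)$ maps $\C$ into $V$. Let $G$ be its lift, and let $\cR_0$ be the component of $\cR$ containing $G(\C)$. Denoting by $P_1,P_2$ the coordinates of $\varpi|_{\cR_0}$, we have $\Phi_j=P_j\circ G$. In particular $G$, $P_1$ and $P_2$ are not constant.

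The surface $\cR_0$ is not compact, since it carries $P_1$. It is not covered by the disc, by Liouville's theorem applied to a lift of $G$. By the uniformization theorem, $\cR_0$ is therefore $\C$ or $\C\setminus\{0\}$. Further, $\Phi_1$ and $\Phi_2$ are bounded in $\{\Re z\le0\}$ and $\varpi$ is proper, so
\begin{equation}\label{compact}
G(\{\Re z\le0\})\ \mbox{is relatively compact in }\cR_0 .
\end{equation}

\noindent2) {\it Step 2: $\cR_0$ is not $\C\setminus\{0\}$.} Otherwise we may assume that $G(0)=1$ and write $G=\e^K$, where $K$ is entire, non-constant, and $K(0)=0$. Some Laurent coefficient $\gamma_n$ of $P_1$ with $n\neq0$ is non-zero. Cauchy's inequality on the circles of radii $\e^{\pm r}$ gives $\|P_1\circ\exp\|_{r+\pi}\ge|\gamma_n|\e^r$ for $r\ge0$. By \eqref{polya} and Lemma \ref{lem-phi}(a), we get for large $r$
$$
|\gamma_n|\exp(c_0\|K\|_r-\pi)\le\|\Phi_1\|_{2r}\le|\mu_1|\e^{2r}.
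$$
Thus $\|K\|_r=O(r)$, so $K$ is a non-zero linear function. Then $\Re K$ is unbounded in $\{\Re z\le0\}$, which contradicts \eqref{compact}.

\medskip
\noindent3) {\it Step 3: $P_1$ and $P_2$ are polynomials.} Now $\cR_0=\C$, and we may assume that $G(0)=0$. By \eqref{compact}, $G$ is bounded in the closed left half-plane. If we had $\log\|G\|_r=o(r)$, the Phragm\'en--Lindel\"of principle would make $G$ bounded in the right half-plane too, hence constant. So there are $\varepsilon>0$ and $r_n\to+\infty$ such that $\|G\|_{r_n}\ge\e^{\varepsilon r_n}$. Putting $R_n:=c_0\e^{\varepsilon r_n}$, we infer from \eqref{polya} that
$$
\|P_j\|_{R_n}\le\|\Phi_j\|_{2r_n}\le|\mu_j|\e^{2r_n}=|\mu_j|(R_n/c_0)^{2/\varepsilon}.
$$
By Cauchy's inequalities, $P_j$ is a polynomial.
\end{proof}

\subsection{Linearity of the relation}

We now use the fact that functions of $\cT$ can grow fast only along the negative real axis.

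\begin{prop}\label{pr-rigid}
Let $\mu_1,\mu_2\in\cW$, and let $m_1,m_2\in\cT$ be non-constant and satisfy \eqref{fe}. Then the polynomials of Proposition \ref{pr-factor} fulfill
$$
\rho:=\frac{\deg P_2}{\deg P_1}=\frac{\ov\al(\mu_2)}{\ov\al(\mu_1)} .
$$
If $m_1$ is not rational, then $\rho=1$. If $\rho=1$, then $\mu_2=c\mu_1$ and $m_2(c\,\cdot)=m_1$ for some $c>0$.
\end{prop}

\begin{proof}
\noindent1) {\it Step 1: a Puiseux expansion.} Put $p_j:=\deg P_j$. Let $\chi$ be a branch of $P_1^{1/p_1}$ near infinity; it is a conformal map between neighborhoods of infinity. As $x\to+\infty$ we have $G(x)\to\infty$ and $\chi(G(x))^{p_1}=\Phi_1(x)>0$. By continuity, we may choose the branch so that $\chi(G(x))=\Phi_1(x)^{1/p_1}$ for large $x$. Expanding $P_2\circ\chi^{-1}$ in a Laurent series at infinity, we obtain for large $x$
\begin{equation}\label{puiseux}
\Phi_2(x)=\psi(\Phi_1(x)),\qquad\psi(\la):=\sum_{k=-\infty}^{p_2}b_k\la^{k/p_1},\qquad b_{p_2}\ne0 .
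\end{equation}
Since $\psi(\la)>0$ for large $\la>0$, \emph{all the $b_k$ are real} and $c:=b_{p_2}>0$. The formula for $\rho$ follows from \eqref{puiseux} and Lemma \ref{lem-phi}(a).

The series converges for $|\la|>R_0$, say. We regard $\psi$ as a holomorphic function on the Riemann surface of the logarithm over this region. By \eqref{fe} and analytic continuation,
\begin{equation}\label{sheets}
m_1(r\e^{\i\te})=m_2\big(\psi(r\e^{\i\te})\big),\quad r>R_0,\ \te\in\R,
\end{equation}
both sides taking their values in the Riemann sphere.

\medskip
\noindent2) {\it Step 2: $\rho=1$ if $m_1$ is not rational.} A meromorphic function that is bounded by a power of $|\la|$ near infinity is rational. Hence there are points $\la_n=r_n\e^{\i\te_n}$, with $r_n\to+\infty$ and $\te_n\in[0,2\pi)$, such that $|m_1(\la_n)|\ge r_n^n$. Since $m_1\in\cT$, we must have $\te_n\to\pi$. Therefore
$$
\la_n':=\psi(r_n\e^{\i\te_n})=c\,r_n^\rho\,\e^{\i\pi\rho}(1+o(1)),
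$$
and by \eqref{sheets}, $|m_2(\la_n')|$ grows faster than any power of $|\la_n'|$. Thus $m_2$ is not rational and, since $m_2\in\cT$, we have $\e^{\i\pi\rho}=-1$. In particular $\rho\ge1$. Exchanging the indices gives $1/\rho\ge1$, so $\rho=1$.

\medskip
\noindent3) {\it Step 3: if $\rho=1$, then $\psi(\la)=c\la+O(1)$.} Suppose not. Then
$$
\psi(\la)=c\la+b\la^\ka+o(|\la|^\ka),\qquad0<\ka<1,\quad b\in\R\setminus\{0\}.
$$
We compare the two continuations of $\psi$ to the left half-plane. For $\Re w>0$ and $|w|>R_0$, put
$$
\psi_\pm(w):=\psi(\e^{\pm\i\pi}w)=-cw+b\,\e^{\pm\i\pi\ka}w^\ka+o(|w|^\ka).
$$
By \eqref{sheets}, we have $m_1(-w)=m_2(\psi_+(w))=m_2(\psi_-(w))$. Set $\beta:=2bc^{-1}\sin(\pi\ka)$, which is real and non-zero. As $w\to\infty$ with $|\arg w|\le\pi/8$,
$$
\psi_+(v)-\psi_-(w)=-c\,(v-w-\i\beta w^\ka)+o(|w|^\ka),
$$
uniformly for $v$ in the closed disc of center $w+\i\beta w^\ka$ and radius $|\beta||w|^\ka/4$. By Rouch\'e's theorem, for large $w$ this disc contains a point $\tau(w)$ such that $\psi_+(\tau(w))=\psi_-(w)$. Consequently, for $R_1$ large enough and all $w$ in $S:=\Sigma(\pi/8,R_1)$,
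\begin{equation}\label{invariance}
m_1(-\tau(w))=m_1(-w)
\end{equation}
and
\begin{equation}\label{increment}
\Delta(w):=\log\frac{\tau(w)}{w}=\i\beta w^{\ka-1}(1+\epsilon(w)),\qquad|\epsilon(w)|\le\frac13,\quad|\Delta(w)|\le\frac{\pi}{16}.
\end{equation}
Since $\arcsin(1/3)<\pi/8$, the argument of $\Delta(w)/(\i\beta)$ lies in $[-\pi/4,\pi/4]$. Hence
\begin{equation}\label{cone}
|\Re\Delta(w)|\le\operatorname{sgn}(\beta)\,\Im\Delta(w),\qquad\operatorname{sgn}(\beta)\,\Im\Delta(w)\ge\frac{|\beta|}{3}|w|^{\ka-1}.
\end{equation}

Take $w_0\in S$ with $|w_0|\ge\e R_1$, and define $w_{n+1}:=\tau(w_n)$ as long as $w_n\in S$. By \eqref{cone}, $\arg w_n$ is monotone, and the variation of $\log|w_n|$ does not exceed that of $\arg w_n$. The latter is at most $\pi/4+\pi/16<1$, the last step included. All the points of the sequence thus satisfy
$$
\e^{-1}|w_0|\le|w_n|\le\e|w_0|.
$$
It follows from \eqref{cone} that the increments of the argument are bounded away from zero. So the sequence leaves $S$ after finitely many steps, at a point $w_*$ with $\pi/8<|\arg w_*|\le3\pi/16$. Then $-w_*\in\Sigma(7\pi/8,|w_0|/\e)$. Using \eqref{invariance} and $m_1\in\cT$, we get for all large $w_0\in S$
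$$
|m_1(-w_0)|=|m_1(-w_*)|\le C|w_0|^N,
$$
with $C$ and $N$ independent of $w_0$. In the remaining directions such a bound holds by the definition of $\cT$. Therefore $m_1$ is rational.

As $m_1$ is not constant, there are $\gamma_0\in\C$, $\gamma_1\ne0$ and an integer $k\neq0$ such that $m_1(-w)=\gamma_0+\gamma_1w^k(1+O(w^{-1}))$ at infinity. The function $J(\zeta):=\log(m_1(-\e^\zeta)-\gamma_0)$ is holomorphic for large $\Re\zeta$, and $J'(\zeta)\to k$ uniformly as $\Re\zeta\to+\infty$. Hence
$$
J(\log w+\Delta(w))-J(\log w)=k\Delta(w)(1+o(1)),\quad w\to+\infty .
$$
By \eqref{invariance} the left-hand side belongs to $2\pi\i\mathbb Z$. By \eqref{increment} the right-hand side is non-zero and tends to zero. This contradiction proves the claim.

\medskip
\noindent4) {\it Step 4: conclusion.} Let $\rho=1$. By Step 3 and \eqref{puiseux}, the entire function $\Phi_2-c\Phi_1$ is bounded on the positive real axis. By Lemma \ref{lem-phi}(a), it is of exponential type and bounded in the closed left half-plane. The Phragm\'en--Lindel\"of principle, applied in the first and fourth quadrants, shows that it is bounded in $\C$, hence constant. It tends to $0$ at $-\infty$, so $\Phi_2=c\Phi_1$. On the imaginary axis this says that $\mu_2$ and $c\mu_1$ have the same Fourier transform. Thus $\mu_2=c\mu_1$, and \eqref{fe} gives $m_2(c\,\cdot)=m_1$.
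\end{proof}

\subsection{Proof of Theorems \ref{thm-main} and \ref{thm-exc}}

Under the assumptions of either theorem, Lemma \ref{lem-signal} shows that $m_1,m_2\in\cT$ are non-constant and satisfy \eqref{fe}. By Proposition \ref{pr-rigid}, each of the conditions (i) and (ii) implies $\rho=1$, and Theorem \ref{thm-main} follows.

If $\mu_1$ and $\mu_2$ are not proportional, the same proposition shows that $\rho\neq1$ and that $m_1$ is rational. By symmetry, so is $m_2$. Together with Proposition \ref{pr-factor}, this is Theorem \ref{thm-exc}.

\section{Determination of the medium: proof of Theorems \ref{thm-1d} and \ref{thm-manifold}}\label{sec-medium}

In both settings, let $A$ be the Dirichlet realization in $L^2$ of the elliptic operator $\A$. It is a medium of type (M1). Given a stationary boundary value $\eta$, we pick an extension $H$ of $\eta$ with $\A H\in L^2$ and zero boundary flux. Let $w$ be the weak solution with initial state $H$ and source $\A H$. The solution with zero initial state and boundary value $\eta$ is $U^\eta:=H-w$. Indeed, \eqref{weak} gives $s\wh{U^\eta}(s)=v^\eta(\phi(s))$, where
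$$
v^\eta(\la):=H-(A+\la)^{-1}(\la H+\A H)
$$
is the solution of $(\A+\la)v=0$ with boundary value $\eta$. Since $H$ has zero flux, the flux of $U^\eta$, tested against a fixed function, is the signal of an experiment. Its transfer function is the flux of $v^\eta(\la)$, tested against the same function.

\subsection{Proof of Theorem \ref{thm-1d}}

Put $y_j(x):=\int_0^x\d x'/a_j(x')$ and $l_j:=y_j(1)$, and let $x_j:[0,l_j]\to[0,1]$ be the inverse function. We may take $H=\chi\circ y_j$, where $\chi$ is smooth, equal to $1$ near $0$ and to $0$ near $l_j$. The form $v\mapsto(a_jv')(0)$ is a sensor, because $D(A_j)=\{v\in H_0^1(0,1);\ a_jv'\in H^1(0,1)\}$.

In the variable $y$, the transfer function of the signal $-(a_j\pa_xu_j)(0,t)$ is $m_j(\la)=-v_y(0)$, where
\begin{equation}\label{string}
v_{yy}=\la\,x_j'(y)\,v\ \mbox{ in }(0,l_j),\qquad v(0)=1,\quad v(l_j)=0 .
\end{equation}
Let $v_C$ and $v_S$ solve the differential equation in \eqref{string} with Cauchy data $(1,0)$ and $(0,1)$ at $y=0$. Then $m_j=v_C(l_j)/v_S(l_j)$. The numerator and the denominator have no common zero, and the denominator vanishes whenever $-\la$ is an eigenvalue of $A_j$. So $m_j$ has infinitely many poles. Theorem \ref{thm-main} yields $\mu_2=c\mu_1$ and $m_2(c\,\cdot)=m_1$.

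Krein's uniqueness theorem for strings states that the characteristic function $v_S(l)/v_C(l)$ of a string tied at $l$ determines its length $l$ and its mass function, see \cite[Theorem 1.1]{KW}. The string of length $l_1$ with mass function $x_1$ has characteristic function $1/m_1$. The string of length $l_2$ with mass function $cx_2$ has characteristic function $1/m_2(c\,\cdot)$. Hence $l_1=l_2$ and $x_1=cx_2$. Since $x_j(l_j)=1$, we get $c=1$ and $y_1=y_2$, that is, $a_1=a_2$ a.e.

\subsection{Proof of Theorem \ref{thm-manifold}}

By superposition, $u_j(t)=\sum_{t_k<t}U_j^{\eta_k}(t-t_k)$. We claim that for every $k$,
\begin{equation}\label{steps}
\pa_{\nu_1}U_1^{\eta_k}(t)=\pa_{\nu_2}U_2^{\eta_k}(t)\ \mbox{ on }\cO,\quad t>0 .
\end{equation}
If this holds for all smaller indices, the data on $(t_k,t_{k+1})$ give \eqref{steps} for $0<t<t_{k+1}-t_k$, and then for all $t>0$ by analyticity. The claim follows by induction.

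Put $\Lambda_j(\la)\eta:=\pa_{\nu_j}v_j^\eta(\la)|_{\cO}$ for $\eta\in C_c^\infty(\cO)$, where $\nu_j$ is the outward unit normal. We need the elementary asymptotics
\begin{equation}\label{dn}
\Lambda_j(\la)\eta=\la^{1/2}\eta+O(\la^{1/4})\ \mbox{ in }L^2(\cO),\quad\la\to+\infty .
\end{equation}
To prove it, let $(r,y)$ be boundary normal coordinates and $H_\la:=\chi(r)\e^{-r\sqrt\la}\eta(y)$, where $\chi$ is a cut-off function equal to $1$ near $0$. Then $(\A_j+\la)H_\la$ is $O(\sqrt\la\,\e^{-r\sqrt\la})$ pointwise, hence $O(\la^{1/4})$ in $L^2(M_j)$. By \eqref{res} and elliptic regularity, $v_j^\eta(\la)-H_\la$ is $O(\la^{1/4})$ in $H^2(M_j)$. This gives \eqref{dn}.

Fix a smooth positive density $\d S$ on $\cO$ and test \eqref{steps}, with $k=1$, against $\ov{\eta_1}\,\d S$. We obtain two experiments with the same signal. By \eqref{dn}, their transfer functions satisfy
$$
m_j(\la)=\int_{\cO}(\Lambda_j(\la)\eta_1)\,\ov{\eta_1}\,\d S\sim\la^{1/2}\int_{\cO}|\eta_1|^2\,\d S ,
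$$
so they are not rational. Theorem \ref{thm-main} gives $\mu_2=c\mu_1$ and $m_2(c\,\cdot)=m_1$, and the above equivalent forces $c=1$.

Since $\Phi_1=\Phi_2$, Lemma \ref{lem-signal}(c) and \eqref{steps} now yield $\Lambda_1(\la)\eta_k=\Lambda_2(\la)\eta_k$ for all $k$ and all large $\la$. By density, $\Lambda_1(\la)=\Lambda_2(\la)$ on $C_c^\infty(\cO)$.

Consider the wave equation $(\pa_t^2-\Delta_{g_j}+q_j)W=0$ with zero Cauchy data and boundary value $\sigma(t)\eta(y)$, where $\sigma\in C_c^\infty(0,+\infty)$. The Laplace transform of its Neumann trace on $\cO$ is $\wh\sigma(s)\Lambda_j(s^2)\eta$. Such products span a dense subspace of $C_c^\infty(\cO\times(0,+\infty))$. Hence the two hyperbolic Dirichlet-to-Neumann maps, with sources and observations on $\cO$, agree for all times. By the boundary control method, this map determines a smooth compact connected Riemannian manifold and a smooth real potential, up to an isometry fixing $\cO$. We refer to \cite[Theorem 1.1]{KOP}, applied to the trivial line bundle with the trivial connection. This completes the proof.

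\section{Unknown time profile: proof of Theorem \ref{thm-source}}\label{sec-source}

Let $w_j$ be the weak solution with zero initial state and stationary source $f_j$. Let $m_j$ and $m_j^\sharp$ be the transfer functions associated with $\ell_j$ and $\ell_j^\sharp$. They are holomorphic at $0$ because $A_j$ is invertible.

By \eqref{weak} we have $u_j=\pa_t(\sigma_j*w_j)$. Lemma \ref{lem-signal}(a) shows that $u_j$ is a $D(A_j)$-valued distribution which is analytic on $(T_0,+\infty)$. Therefore $\ell_1(u_1)-\ell_2(u_2)$ is supported in $[0,T_0]$, and its Laplace transform $E$ is entire. By analytic continuation,
$$
\wh\sigma_1(\e^z)\,m_1(\Phi_1(z))-\wh\sigma_2(\e^z)\,m_2(\Phi_2(z))=E(\e^z),\quad z\in\C .
$$
Since $\mu_j$ is absolutely continuous, the Riemann--Lebesgue lemma gives
\begin{equation}\label{rl}
\lim_{k\to+\infty}\Phi_j(z+2\pi\i k)=0,\quad z\in\C .
\end{equation}
Replacing $z$ by $z+2\pi\i k$ and letting $k\to+\infty$, we find that $E=m_1(0)\wh\sigma_1-m_2(0)\wh\sigma_2$. The same argument applies to the second sensor. With $n_j:=m_j-m_j(0)$ and $n_j^\sharp:=m_j^\sharp-m_j^\sharp(0)$, we thus have
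\begin{equation}\label{two}
\begin{aligned}
\wh\sigma_1(\e^z)\,n_1(\Phi_1(z))&=\wh\sigma_2(\e^z)\,n_2(\Phi_2(z)),\\
\wh\sigma_1(\e^z)\,n_1^\sharp(\Phi_1(z))&=\wh\sigma_2(\e^z)\,n_2^\sharp(\Phi_2(z)).
\end{aligned}
\end{equation}

The independence assumption implies that $\sigma_1\ne0$. It also implies that $n_1$ and $n_1^\sharp$ are linearly independent. Otherwise, a non-trivial combination of $\ell_1(u_1)$ and $\ell_1^\sharp(u_1)$ would be a multiple of $\sigma_1$, and would vanish on $I$. Hence no factor in \eqref{two} is identically zero, and division gives
$$
(n_1^\sharp/n_1)\circ\Phi_1=(n_2^\sharp/n_2)\circ\Phi_2 ,
$$
with non-constant left factors. By Proposition \ref{pr-factor}, $\Phi_j=P_j\circ G$ for some polynomials $P_j$ and some entire $G$. Setting $N:=(n_1\circ P_1)/(n_2\circ P_2)$, we deduce from \eqref{two} that
$$
(\wh\sigma_2/\wh\sigma_1)(\e^z)=N(G(z)),\quad z\in\C,
$$
as maps into the Riemann sphere.

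Fix $z$. By \eqref{rl}, a subsequence of $G(z+2\pi\i k)$ converges to a root $\xi$ of $P_1$. The left-hand side above is $2\pi\i$-periodic, so its value at $z$ is $N(\xi)$. Thus $\wh\sigma_2/\wh\sigma_1$ takes finitely many values on $\C\setminus\{0\}$, and is therefore a constant $c'\ne0$. This proves that $\sigma_2=c'\sigma_1$. Finally, \eqref{two} becomes $n_1\circ\Phi_1=(c'n_2)\circ\Phi_2$, where $n_1,c'n_2\in\cT$ and $n_1$ is not rational. Proposition \ref{pr-rigid} yields $\mu_2=c\mu_1$.

\section{Appendix}

\subsection{Finitely many modes}\label{sec-ex1}

Let $A=-\pa_x^2$ on $(0,\pi)$ with Dirichlet conditions, $\ell(v)=v(\pi/4)$ and $u_0=0$. The sources $f_1=\sqrt2\sin x-\sin2x$ and $f_2=3\sin2x$ give
$$
m_1(\la)=\frac1{\la+1}-\frac1{\la+4}=\frac3{\la^2+5\la+4},\qquad m_2(\la)=\frac3{\la+4}.
$$
Take any $\mu_1\in\cW$ supported in $(0,1/2]$, and let $\mu_2:=5\mu_1+\mu_1*\mu_1$. Then $\Phi_2=\Phi_1^2+5\Phi_1$, so \eqref{fe} holds and the two signals are equal. The weights are not proportional, and $\mu_2$ has a bounded density if $\mu_1$ does.

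\subsection{Unbounded media}

On the half-line, consider $x^\gamma\D_t^{(\mu)}u-\pa_x^2u=0$ with $\gamma\ge0$, zero initial state and $u(0,t)=1$. By scaling, the transfer function of the flux at $x=0$ is $C_\gamma\la^{1/(2+\gamma)}$ with $C_\gamma>0$. For $\mu=c\,\delta_\al$, the signal depends on the exponents only through $\al/(2+\gamma)$, and its amplitude can be adjusted with $c$. So the compactness of the resolvent cannot be dropped from Definition \ref{def-medium}.

\subsection{General memory kernels}

The operator $u\mapsto\pa_t\big(k*(u-u_0)\big)$, with a completely monotone kernel $k$, has the symbol $\phi(s)=s\wh k(s)$. We show that Theorem \ref{thm-main} does not extend to this larger class.

Consider a homogeneous rod $(0,L)$, insulated at $x=L$, with $u(0,t)=1$. The transfer function of the flux at $x=0$ is $m_L(\la)=\sqrt\la\tanh(L\sqrt\la)$, which is not rational. The function $H_L(\zeta):=\log m_L(\e^\zeta)$ satisfies
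$$
H_L'(\zeta)=\frac12+\frac{y}{\sinh2y},\qquad y=L\e^{\zeta/2}.
$$
This derivative is bounded for $|\Im\zeta|<1$ and takes values in $[1/2,1]$ on $\R$. By Cauchy's estimate there is $\delta\in(0,1/2)$ such that $1/4\le\Re H_L'\le2$ for $|\Im\zeta|\le\delta$ and $L=1,2$. On this strip, $H_L$ is injective and proper, and $\Im H_L(\zeta)/\Im\zeta\in[1/4,2]$. Its image therefore contains the strip $|\Im\zeta|<\delta/4$.

For $0<\al<\delta/(8\pi)$ we may thus define
$$
\phi_2(s):=\exp\big(H_2^{-1}(H_1(\al\log s))\big),\quad s\in\C\setminus(-\infty,0].
$$
This function is positive on $(0,+\infty)$, maps the upper half-plane into itself, and is equivalent to $s^\al$ as $s\to+\infty$. By \cite[Theorem 6.2]{SSV}, $\phi_2(s)=s\wh k(s)$ for a locally integrable, completely monotone $k$. By construction, $m_2(\phi_2(s))=m_1(s^\al)$. So the rod of length $1$ with the derivative $\pa_t^\al$ and the rod of length $2$ with the kernel $k$ produce the same flux at all times. Yet $\phi_2$ is not a multiple of $s^\al$, since $m_2(c\,\cdot)\neq m_1$ for every $c>0$.

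\end{document}
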